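# A commutator proof of Banyaga's theorem on the Hofer-like metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banyaga defined a Hofer-like norm on the identity component of the symplectomorphism group of a closed symplectic manifold. He proved that it is non-degenerate and that the Hamiltonian group is closed for it. We give a short proof of the whole theorem. The key observation is that the commutator of a symplectic isotopy with a fixed Hamiltonian diffeomorphism is a Hamiltonian isotopy, whose Hofer length is at most a constant times the Hofer-like length of the original isotopy. Non-degeneracy follows at once, with no flux theory and no deformation of paths. As a complement, we show that the two norms are equal on Hamiltonian diffeomorphisms near the identity.

## 1. The theorem and its history

Let $(M,\omega)$ be a closed connected symplectic manifold. The *generator* of a smooth path $(\phi_t)_{t\in[0,1]}$ of symplectomorphisms is the family of closed 1-forms
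$$\alpha_t=i_{X_t}\omega,\qquad X_t=\tfrac{d\phi_t}{dt}\circ\phi_t^{-1}.$$
An *isotopy* is such a path with $\phi_0=\mathrm{id}$. It is *Hamiltonian* if every $\alpha_t$ is exact. The endpoints of isotopies form the group $G=\mathrm{Symp}(M,\omega)_0$, and the endpoints of Hamiltonian isotopies form its subgroup $\mathrm{Ham}$.

Fix a Riemannian metric and a basis $h_1,\dots,h_r$ of the harmonic 1-forms. Every closed 1-form can be written as $\alpha=\sum_i\lambda_ih_i+du$, where the $\lambda_i$ are unique and $u$ is unique up to a constant. Put
$$|[\alpha]|=\sum_i|\lambda_i|,\qquad \|\alpha\|=\sum_i|\lambda_i|+\operatorname{osc}u,\qquad \operatorname{osc}u=\max u-\min u .$$
The first formula defines a norm on $H^1(M;\mathbb R)$, and the second a norm on closed 1-forms. An isotopy $\Phi$ with generator $\alpha_t$ has *length*
$$\ell(\Phi)=\int_0^1\|\alpha_t\|\,dt .$$

For $\phi\in\mathrm{Ham}$, the Hofer norm $\|\phi\|_H$ is the infimum of $\ell$ over Hamiltonian isotopies ending at $\phi$. For $\phi\in G$, let $e_0(\phi)$ be the infimum of $\ell$ over all isotopies ending at $\phi$. Set $e_0=\infty$ outside $G$, and define
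$$e(\phi)=\tfrac12\big(e_0(\phi)+e_0(\phi^{-1})\big),\qquad d(\phi,\psi)=e(\phi\psi^{-1}).$$

**Theorem 1** (Banyaga [B2, Theorem 1]).

- **(a)** *The function $e$ is a norm on $G$. That is, $e(\phi^{-1})=e(\phi)$, $e(\phi\psi)\le e(\phi)+e(\psi)$, $e(\mathrm{id})=0$, and $e(\phi)>0$ for $\phi\ne\mathrm{id}$.*
- **(b)** *For $\phi\in\mathrm{Ham}$, we have $e(\phi)\le\|\phi\|_H$.*
- **(c)** *The group $\mathrm{Ham}$ is closed in $\mathrm{Symp}(M,\omega)$ for the topology defined by $d$.*

### The two results we quote

The *flux* of an isotopy is $\operatorname{Flux}\Phi=\int_0^1[\alpha_t]\,dt\in H^1(M;\mathbb R)$. The *flux group* $\Gamma$ consists of the fluxes of loops, that is, of isotopies ending at the identity.

**Theorem A** (Lalonde–McDuff [LM, Corollary 1.2], extending Hofer [H]). *If $\phi\in\mathrm{Ham}$ and $\phi\neq\mathrm{id}$, then $\|\phi\|_H>0$.*

**Theorem B** (Ono [O]). *The subgroup $\Gamma\subset H^1(M;\mathbb R)$ is discrete, and hence closed.*

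Banyaga's proof also quotes both results. Any proof of Theorem 1 must quote or reprove them: parts (a) and (b) imply Theorem A immediately, and part (c) implies Theorem B (see §3.1). We use no other result from symplectic topology.

### Previous proofs

The main work in [B2] is the proof that $e_0(\phi)=0$ forces $\phi=\mathrm{id}$. Theorem A does not apply directly, because a short isotopy ending at $\phi$ need not be Hamiltonian. Banyaga proceeds in four steps.

1. He uses Theorem B to show that sufficiently short isotopies ending at $\phi$ have zero flux, and factors each into a harmonic and a Hamiltonian isotopy.
2. He deforms the harmonic factor to a Hamiltonian isotopy through a two-parameter family of diffeomorphisms.
3. He estimates the resulting Hamiltonian in terms of an auxiliary vector field $V_{s,t}$ of that family.
4. He gives a further argument for a uniform bound on $V_{s,t}$.

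Buss and Leclercq [BL] follow these steps to prove an equivalence between $e$ and the Hofer norm on $\mathrm{Ham}$. Tchuiaga has given two further treatments of non-degeneracy. In [T1] it is derived from comparison results based on flux. In [T2] it appears among the consequences of a study of Banyaga's two-parameter family and of the harmonic–Hamiltonian factorization.

### What is new

Our proof replaces all four steps by one inequality. For each $f\in G$ there is a constant $C_f$ such that
$$\|\phi^{-1}f^{-1}\phi f\|_H\le C_f\,e_0(\phi)\qquad\text{for all }\phi\in G. \tag{$*$}$$
This follows from the chain rule in a few lines. As a result, parts (a) and (b) use neither Ono's theorem nor the notion of flux. Ono's theorem enters only in part (c), which is equivalent to it. No part of the proof uses a two-parameter deformation.

Commutators are a familiar tool in Hofer geometry; see Eliashberg–Polterovich [EP] and Lalonde–Polterovich [LP]. The closest precedent is the work of Banyaga, Hurtubise and Spaeth [BHS] on displacement energy, which contains essentially our estimate (4) below. They bound the *Hofer-like* norm of a commutator, and pass to its Hofer norm by quoting [BL], which rests on the four steps above. Our observation is that the commutator path is already Hamiltonian. Its Hofer length can therefore be bounded directly, and the bound proves non-degeneracy itself. To my knowledge this proof is new.

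Section 2 contains the complete proof. Section 3 contains two complements that the proof does not use.

## 2. Proof of Theorem 1

Write $f_*\alpha=(f^{-1})^*\alpha$. Suppose that the paths $\phi_t$ and $\psi_t$ have generators $\alpha_t$ and $\beta_t$. By the chain rule and the invariance of $\omega$,
$$\phi_t\psi_t\quad\text{has generator}\quad \alpha_t+(\phi_t)_*\beta_t. \tag{1}$$
Applying (1) to $\psi_t=\phi_t\,(\phi_t^{-1}\psi_t)$ shows that
$$\phi_t^{-1}\psi_t\quad\text{has generator}\quad \phi_t^*(\beta_t-\alpha_t). \tag{2}$$
Pullback by a diffeomorphism preserves exact forms and their norms, since it preserves oscillation. Hence, for two isotopies:

> If $\beta_t-\alpha_t$ is exact for every $t$, then $\phi_t^{-1}\psi_t$ is a Hamiltonian isotopy, and
> $$\|\phi_1^{-1}\psi_1\|_H\le\int_0^1\|\beta_t-\alpha_t\|\,dt. \tag{3}$$

We also use the fact that elements of $G$ act trivially on $H^1(M;\mathbb R)$, because they are isotopic to the identity.

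### 2.1. The formal properties

Symmetry of $e$ and $e(\mathrm{id})=0$ are immediate. On $\mathrm{Ham}$ we have $e_0\le\|\cdot\|_H$ by definition. Taking $\psi_t=\mathrm{id}$ in (3) shows that $\|\phi^{-1}\|_H=\|\phi\|_H$. This proves (b).

For the triangle inequality, take isotopies $\Phi=(\phi_t)$ and $\Psi=(\psi_t)$ ending at $\phi$ and $\psi$. A smooth non-decreasing reparametrization does not change length. So we may assume that $\phi_t=\mathrm{id}$ for $t\le\frac12$ and $\psi_t=\psi$ for $t\ge\frac12$. By (1), the isotopy $\phi_t\psi_t$ has generator $\beta_t$ for $t\le\frac12$ and $\alpha_t$ for $t\ge\frac12$. Its length is therefore $\ell(\Phi)+\ell(\Psi)$. (This is the left concatenation of [BL].)

Thus $e_0(\phi\psi)\le e_0(\phi)+e_0(\psi)$. Adding the same inequality for $\psi^{-1}\phi^{-1}$ gives the triangle inequality for $e$.

### 2.2. Non-degeneracy

Fix $f\in G$ and put
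$$C_f=\max\{2,\ \|f^*h_1-h_1\|,\dots,\|f^*h_r-h_r\|\}.$$
For every closed form $\alpha=\sum_i\lambda_ih_i+du$, the form $f^*\alpha-\alpha$ is exact, and
$$\|f^*\alpha-\alpha\|\le\sum_i|\lambda_i|\,\|f^*h_i-h_i\|+2\operatorname{osc}u\le C_f\|\alpha\|. \tag{4}$$

Let $\Phi=(\phi_t)$ be any isotopy ending at $\phi$, with generator $\alpha_t$. By (1), the isotopy $f^{-1}\phi_tf$ has generator $f^*\alpha_t$. So (3) and (4) show that $\phi^{-1}f^{-1}\phi f\in\mathrm{Ham}$ and that
$$\|\phi^{-1}f^{-1}\phi f\|_H\le\int_0^1\|f^*\alpha_t-\alpha_t\|\,dt\le C_f\,\ell(\Phi).$$
The constant $C_f$ does not depend on $\Phi$. Taking the infimum over $\Phi$ proves $(*)$.

Now let $\phi\ne\mathrm{id}$, and pick $x$ with $\phi(x)\ne x$. Choose a function that vanishes near $x$ and has non-zero differential at $\phi(x)$. Its Hamiltonian flow at a small positive time is a map $f$ that fixes $x$ and moves $\phi(x)$. Then $\phi f(x)\neq f\phi(x)$, so $\phi^{-1}f^{-1}\phi f\ne\mathrm{id}$. By Theorem A the left side of $(*)$ is positive. Hence $e(\phi)\ge\frac12e_0(\phi)>0$, which proves (a).

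### 2.3. Closedness of Ham

Isotopies form a group under pointwise composition. By (1), Flux is a homomorphism on this group. It vanishes on Hamiltonian isotopies and satisfies $|\operatorname{Flux}\Phi|\le\ell(\Phi)$.

We need the classical fact [B1] that *an isotopy of zero flux ends in* $\mathrm{Ham}$. Here is a direct proof, a variant of the usual correction by a loop (cf. [MS, §10.2]). Let $\phi_t$ have generator $\alpha_t=\sum_i\lambda_i(t)h_i+du_t$. Let $\rho_i^s$, $s\in\mathbb R$, be the flow with constant generator $h_i$, and put
$$a_i(t)=\int_0^t\lambda_i(s)\,ds,\qquad \theta_t=\rho_1^{a_1(t)}\cdots\rho_r^{a_r(t)}. \tag{5}$$
By (1), the generator of $\theta_t$ has cohomology class $\sum_i\lambda_i(t)[h_i]=[\alpha_t]$. So $\theta_t^{-1}\phi_t$ is a Hamiltonian isotopy, by (2). If the flux is zero, then every $a_i(1)$ is zero. Hence $\theta_1=\mathrm{id}$ and $\phi_1\in\mathrm{Ham}$, as claimed.

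Now suppose that $g_n\in\mathrm{Ham}$ and $d(\phi,g_n)\to0$. These distances are eventually finite, so $\phi\in G$. The isotopies ending at $\phi$ form a coset of the group of loops. Their fluxes therefore form a coset $S$ of $\Gamma$, and $S$ is closed by Theorem B.

Choose isotopies ending at $\phi g_n^{-1}$ whose lengths tend to $0$. Multiply them on the right by Hamiltonian isotopies ending at $g_n$. This gives isotopies ending at $\phi$ whose fluxes tend to $0$. Thus $0\in S$, and so $\phi\in\mathrm{Ham}$. This proves (c) and completes the proof of Theorem 1. ∎

## 3. Complements

### 3.1. Part (c) implies Ono's theorem

Assume (c). For $b\in H^1(M;\mathbb R)$, let $R_b$ be the endpoint of the isotopy whose constant generator is the harmonic representative of $b$. This isotopy has flux $b$. Since $R_b^{-1}=R_{-b}$, we have $e(R_b)\le|b|$.

Let $c_n\in\Gamma$ converge to $c$. The map $g_n=R_{c_n-c}R_c$ is the endpoint of an isotopy of flux $c_n$. Multiplying by a loop of flux $-c_n$ gives an isotopy of zero flux, so $g_n\in\mathrm{Ham}$. Also $d(g_n,R_c)\le|c_n-c|\to0$. By (c), $R_c\in\mathrm{Ham}$. Thus $R_c$ is the endpoint of isotopies with fluxes $c$ and $0$, which gives $c\in\Gamma$. So $\Gamma$ is closed.

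The flux of a loop, evaluated on a closed curve, is up to sign the integral of $\omega$ over the torus swept out by that curve. Hence $\Gamma$ lies in the countable group $\operatorname{Hom}\big(H_1(M;\mathbb Z),\,\omega(H_2(M;\mathbb Z))\big)$. A closed countable subgroup of $\mathbb R^r$ is discrete, so Theorem B follows.

### 3.2. The two norms are equal near the identity

The norms $e$ and $\|\cdot\|_H$ induce the same topology on $\mathrm{Ham}$ [BL], and [T2] studies their equality under additional hypotheses. The loop (5) shows that they are always equal near the identity. I have not seen this stated before.

Let $Y_j$ be the vector field with $i_{Y_j}\omega=h_j$, and put
$$K=\max_{i,j}\operatorname{osc}\big(h_i(Y_j)\big),\qquad \delta=\min\Big\{\frac1K,\ \inf_{c\in\Gamma\setminus\{0\}}|c|\Big\}.$$
Here $K=0$ if $r=0$, and $1/0=\inf\emptyset=\infty$. By Theorem B, $\delta>0$.

**Theorem 2.** *If $\phi\in\mathrm{Ham}$ and $e(\phi)<\delta$, then $e(\phi)=\|\phi\|_H$.*

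*Proof.* Let $\Phi$ be an isotopy with $\ell(\Phi)<\delta$ that ends at some $\phi\in\mathrm{Ham}$. Write its generator as $\alpha_t=\sum_i\lambda_i(t)h_i+du_t$. Its flux lies in $\Gamma$ and has norm less than $\delta$, so it is zero. Hence the isotopy $\theta_t$ in (5) is a loop. By (1), its generator is
$$\beta_t=\sum_i\lambda_i(t)\,(g_{i,t})_*h_i,\qquad g_{i,t}=\rho_1^{a_1(t)}\cdots\rho_{i-1}^{a_{i-1}(t)}.$$

Cartan's formula gives
$$(\rho_j^s)_*h_i-h_i=d\int_0^{-s}h_i(Y_j)\circ\rho_j^\tau\,d\tau,$$
so this form has norm at most $K|s|$. The function $g\mapsto\|g_*h_i-h_i\|$ is subadditive on $G$, because
$$(gg')_*h_i-h_i=g_*(g'_*h_i-h_i)+(g_*h_i-h_i)$$
and $g_*$ preserves the norms of exact forms. Therefore
$$\|(g_{i,t})_*h_i-h_i\|\le K\sum_j|a_j(t)|\le K\,\ell(\Phi)\le1 .$$
It follows that
$$\|\alpha_t-\beta_t\|\le\operatorname{osc}u_t+\sum_i|\lambda_i(t)|=\|\alpha_t\|.$$
Applying (3) to $\theta_t^{-1}\phi_t$ gives $\|\phi\|_H\le\ell(\Phi)$. Taking the infimum, we obtain
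$$e_0(\phi)=\|\phi\|_H\qquad\text{whenever }\phi\in\mathrm{Ham}\text{ and }e_0(\phi)<\delta. \tag{6}$$

If $e(\phi)<\delta$, then at least one of $e_0(\phi)$ and $e_0(\phi^{-1})$ is less than $\delta$. By (6), $\|\phi\|_H=\|\phi^{-1}\|_H<\delta$. So both are less than $\delta$, and by (6) again both equal $\|\phi\|_H$. ∎
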